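\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Wass}{\mathcal W_2}
\title[Rigidity and small tracial separators]{Rigidity in four variables and tracial separators of small degree and arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10, 13J30, 15A22, 32U05}
\keywords{Connes' embedding problem, trace-positive polynomial, tracial moment problem, operator pencil, matrix contractions}
\begin{document}

\begin{abstract}
A tracial separator is a Hermitian noncommutative polynomial whose trace at some self-adjoint contractions in a finite von Neumann algebra lies below its infimum over matrix contractions. We prove that no quadratic separator in four variables exists. In fact, the spectral distributions and the Gram matrix of any four self-adjoint operators can be approximated simultaneously by matrices. We deduce this from an approximation theorem for the spectra of self-adjoint polynomial pencils. In the other direction, we show that there are separators of degree two in seven variables, degree four in four variables, degree six in three variables, and degree eight in two variables. The least arity of a quadratic separator, previously known to lie between 4 and 8, is therefore 5, 6 or 7. The upper bound for the least degree in two variables drops from 24 to 8.
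\end{abstract}
\maketitle

\section{Introduction}
\subsection{The trace separation problem}
A \emph{tracial algebra} $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state, and $\tr$ denotes the normalized matrix trace. For a Hermitian polynomial $f$ in $n$ free self-adjoint variables, put
\[
 m_{\rm mat}(f)=\inf_A\tr f(A),\qquad m_{\rm tr}(f)=\inf_a\tau f(a).
\]
Here $A$ ranges over tuples of Hermitian matrix contractions of all sizes, and $a$ over tuples of self-adjoint contractions in all tracial algebras. Following Wang \cite{Wang}, we call $f$ a \emph{separator} if $m_{\rm tr}(f)<m_{\rm mat}(f)$. It has \emph{type} $(n,d)$ if its degree is at most $d$. Let $n_2$ be the least $n$ for which type $(n,2)$ occurs, and $d_2$ the least $d$ for which type $(2,d)$ occurs.

Separators exist because Connes' embedding problem \cite{Connes} has a negative answer \cite{JNVWY}; the algebraic formulation is due to Klep and Schweighofer \cite{KS}. Wang and Zhi \cite{WZ} found explicit separators of types $(6,72)$ and $(2,48)$. Wang \cite{Wang} obtained types $(10,6)$, $(214,2)$ and $(2,24)$. He excluded the types $(1,d)$ and $(2,3)$, and also type $(3,2)$, for which he used the Horn theorem in finite factors \cite{BCDLT}. He asked whether type $(4,2)$ occurs, and for better bounds on $n_2$ and $d_2$.

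Gao, Yu and Zhi \cite{GYZ} then proved that the pairwise traces of four projections are always approximable by matrices, while those of eight projections need not be. The second statement gives $n_2\le8$. The first leaves type $(4,2)$ open. Its proof uses the relations $P_i^2=P_i$ to bound the growth of the algebra generated by an optimal tuple, and optimal contractions need not satisfy quadratic equations.

\subsection{Rigidity and four separators}
\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Every Hermitian polynomial $f$ of degree at most two in at most four variables satisfies $m_{\rm mat}(f)=m_{\rm tr}(f)$.
\item[(b)] There are separators with integer coefficients of each of the types
\[
 (7,2),\qquad(4,4),\qquad(3,6),\qquad(2,8).
\]
\end{enumerate}
Consequently $5\le n_2\le7$ and $4\le d_2\le8$.
\end{theorem}

Table~\ref{tab:main} compares these bounds with the earlier ones. Part (a) follows from Theorem~\ref{thm:four}, which also contains the four-projection theorem of \cite{GYZ}.

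\begin{table}[ht]
\centering
\caption{Bounds for tracial separation on contractions.}\label{tab:main}
\small
\begin{tabular}{@{}lccc@{}}
\toprule
Quantity&Wang \cite{Wang}&Gao--Yu--Zhi \cite{GYZ}&This paper\\\midrule
Lower bound for $n_2$&4&--&5\\
Upper bound for $n_2$&214&8&7\\
Variables sufficient in degree six&10&8&3\\
Upper bound for $d_2$&24&--&8\\\bottomrule
\end{tabular}
\end{table}

\subsection{Method and proof scope}
For rigidity, we interpolate four operators by a cubic pencil. A generic quadratic form in the operators is a Hamiltonian of Gaudin's model \cite{Gaudin}, so its trace can be read from the spectra of the pencil. We approximate these spectra by combining Brown's subharmonicity of the Fuglede--Kadison determinant \cite{Brown} with $L^2$ approximation of plurisubharmonic functions, in the manner of Demailly \cite{Demailly}. The passage from a spectral curve to matrices is an approximate analogue of the theorems of Helton--Vinnikov \cite{HV} and Hanselka \cite{Hanselka}.

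For separation, the overall plan is that of \cite{GYZ}. Some variables fix a system of matrix units. One projection stores a measurement, and a second projection detects its Gram matrix through the second-order term in the trace of a positive part. In \cite{GYZ} the first task takes six projections. We use instead a chain that is fixed by five variables and records a long walk in two real parameters. An averaging argument turns the statistics of the walk into an arbitrary quadratic form. Chains generated by two spectral reflections are familiar from sums of projections \cite{KRS}; here one reflection is replaced by a two-valued scaling.

The only fact about non-embeddability that we use is that it occurs. Unlike those of \cite{Wang,WZ}, our separators are not explicit. We do not determine $n_2$ or $d_2$ exactly.

Section~\ref{sec:prelim} contains two reductions, and Section~\ref{sec:rigid} proves part (a). Sections~\ref{sec:chain} and~\ref{sec:transfer} construct the chain and transfer a gap to it. Section~\ref{sec:sep} proves part (b), and Section~\ref{sec:outlook} lists consequences and open cases.

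\section{Matrix approximation and elementary reductions}\label{sec:prelim}
Write $\|x\|_p=\tau(|x|^p)^{1/p}$, and $x=x_+-x_-$ for the decomposition of a self-adjoint element into positive and negative parts. A \emph{symmetry} is a self-adjoint unitary. A tracial algebra is \emph{embeddable} if the joint moments of any finite tuple of its self-adjoint contractions are limits of those of Hermitian matrix contractions. It is standard that embeddability passes to subalgebras, corners, finite direct sums, matrix amplifications and tracial ultraproducts. Corners and amplifications carry their normalized traces.

\begin{lemma}\label{lem:copy}
Suppose that there is no separator of type $(n,d)$ with integer coefficients. Then every $n$-tuple $a$ of self-adjoint contractions in a tracial algebra has a \emph{copy}: a tuple $b$ of self-adjoint contractions in an embeddable algebra such that $\operatorname{Re}\tau f(b)=\operatorname{Re}\tau f(a)$ for all real polynomials $f$ of degree at most $d$.
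\end{lemma}
\begin{proof}
The vectors $(\operatorname{Re}\tr w(A))_{|w|\le d}$, indexed by words, have a compact convex closure. Each point of the closure is attained in an ultraproduct of matrix algebras. If the vector of $a$ lay outside, a functional with integer coefficients would separate it strictly. This functional gives a polynomial $f$ for which $f+f^*$ is a separator.
\end{proof}

By affine changes of variables, the lemma also applies when each variable has its spectrum in a prescribed compact interval.

A \emph{measurement} is a tuple of positive operators with sum $1$. We use the following consequence of \cite{JNVWY}, stated in \cite[Proposition~2.6]{GYZ}: some tracial algebra contains projections $P_1,\dots,P_h$ whose pairwise traces $\tau(P_iP_j)$, $1\le i,j\le h$, cannot be approximated simultaneously by those of matrix projections.

\begin{lemma}\label{lem:povm}
There are a measurement $(F^0_1,\dots,F^0_r)$ in a tracial algebra $M_0$ and a real symmetric matrix $(C_{ab})$ such that every measurement $(F_1,\dots,F_r)$ in an embeddable algebra satisfies
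\[
 \sum_{a,b}C_{ab}\,\tau(F_aF_b)\le\sum_{a,b}C_{ab}\,\tau(F^0_aF^0_b)-1.
\]
\end{lemma}
\begin{proof}
Take the $2h$ operators $P_i/h$ and $(1-P_i)/h$. Suppose that a measurement $(F_i^+,F_i^-)$ has the same Gram matrix. Then $\|F_i^++F_i^--1/h\|_2=0$ and $\tau(F_i^+F_i^-)=0$. So the $hF_i^+$ are projections with the pairwise traces of the $P_i$, and their algebra is not embeddable. The Gram matrices of embeddable measurements form a compact convex set. Separate and rescale.
\end{proof}

\section{Quadratic rigidity in four variables}\label{sec:rigid}
Let $\mu_a$ denote the spectral distribution of a normal operator $a$, and $\Wass$ the quadratic Wasserstein distance. The trace of a quadratic polynomial depends only on first and second moments. Hence the next theorem implies Theorem~\ref{thm:main}(a).

\begin{theorem}\label{thm:four}
Let $a_1,\dots,a_4$ be self-adjoint elements of a tracial algebra. There is a sequence of Hermitian matrix tuples $(A_1,\dots,A_4)$ with $\|A_i\|\le\|a_i\|$, along which $\mu_{A_i}\to\mu_{a_i}$ weakly and $\tr(A_iA_j)\to\tau(a_ia_j)$ for all $i,j$.
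\end{theorem}

We derive it from a result on pencils of arbitrary degree.

\begin{theorem}\label{thm:pencil}
Let $C(t)$ be a polynomial of degree at most $m$ whose coefficients are self-adjoint elements of a tracial algebra. There are polynomials $C_N(t)$ of degree at most $m$, with Hermitian $N\times N$ coefficients, such that $\Wass(\mu_{C_N(t)},\mu_{C(t)})\to0$ for every real $t$.
\end{theorem}

The formula $F(e^{2i\vartheta})=e^{im\vartheta}(\cos\vartheta)^m\,C(\tan\vartheta)$ is a bijection between such pencils and polynomials
\begin{equation}\label{eq:recip}
 F(z)=\sum_{k=0}^mF_kz^k,\qquad F_{m-k}=F_k^*.
\end{equation}
On the unit circle $F(z)=z^mF(z)^*$. Thus $F(z)$ is normal, and its spectrum lies in a segment of the line $w=z^m\bar w$.

\subsection{Approximation of the spectrum by roots}
We use H\"ormander's theorem \cite[Theorem~4.4.2]{Hormander}. If $\varphi$ is plurisubharmonic on a pseudoconvex open set in $\CC^2$ and $\alpha$ is a $\bar\partial$-closed $(0,1)$-form there, then $\bar\partial v=\alpha$ has a solution with
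\[
 \int|v|^2e^{-\varphi}(1+|z|^2+|w|^2)^{-2}\le\int|\alpha|^2e^{-\varphi},
\]
provided the right side is finite.

\begin{lemma}\label{lem:roots}
For $F$ as in \eqref{eq:recip}, there are monic polynomials $p_N(z,\cdot)$ of degree $N$ with the following properties. Their coefficients are holomorphic for $|z|<3/2$, and their roots are bounded uniformly in $N$ and $z$. For each $z$ with $|z|=1$, their root distributions $\nu_{N,z}$ converge weakly to $\mu_{F(z)}$.
\end{lemma}
\begin{proof}
The function $u(z,w)=\tau\log|w-F(z)|$ is plurisubharmonic on $\CC^2$. Indeed, it is the decreasing limit of $\frac12\tau\log(|w-F(z)|^2+\varepsilon)$, and a holomorphic operator function $G$ of one variable satisfies
\[
 \partial\bar\partial\,\tau\log(G^*G+\varepsilon)
 =\varepsilon\,\tau\bigl((G^*G+\varepsilon)^{-1}(G')^*(GG^*+\varepsilon)^{-1}G'\bigr)\ge0.
\]
Work on $\{|z|<2\}\times\CC$, and fix $\rho>\sup_{|z|\le2}\|F(z)\|$. For $|w|>\rho$ the function
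\[
 g_N=w^N\exp\bigl((N-1)\,\tau\log(1-F(z)/w)\bigr)
\]
is holomorphic, and $|g_N|=|w|e^{(N-1)u}$. Let $\chi(w)$ be smooth, vanish near $\{|w|\le\rho\}$, and equal $1$ for $|w|\ge\rho+1$. H\"ormander's theorem gives $v_N$ with $\bar\partial v_N=g_N\bar\partial\chi$ and
\begin{equation}\label{eq:horm}
 \int|v_N|^2e^{-2(N-1)u}(1+|z|^2+|w|^2)^{-2}\le\int|w|^2|\bar\partial\chi|^2.
\end{equation}
The right side is independent of $N$. The function $p_N=\chi g_N-v_N$ is holomorphic.

For $|w|>\rho+1$ write $p_N=g_N(1-q_N)$. By \eqref{eq:horm}, the integral of $|q_N|^2|w|^{-2}$ over this region is bounded independently of $N$. Therefore the Laurent series of $q_N$ in $w$ contains only negative powers. The mean value inequality in $z$ bounds the coefficient of $w^{-k}$ by $O(\sqrt k\,(\rho+1)^k)$, uniformly in $N$ and $|z|<3/2$. So $|q_N|\le1/2$ for $|w|\ge\rho'$, with $\rho'$ independent of $N$, and $q_N\to0$ as $w\to\infty$. It follows that $p_N(z,\cdot)$ is a monic polynomial of degree $N$ with roots in $|w|<\rho'$, and that
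\[
 N^{-1}\log|p_N|\longrightarrow u\qquad(|w|\ge\rho').
\]
By \eqref{eq:horm}, the integrals of $|p_N|^2e^{-2(N-1)u}$ over a fixed compact set are bounded. The mean value inequality on small balls and the upper semicontinuity of $u$ give $\limsup N^{-1}\log|p_N|\le u$ everywhere.

Fix $z$ on the unit circle, and let $\nu$ be a limit point of $\nu_{N,z}$. Its logarithmic potential $U$ is a limit in $L^1_{\rm loc}$ of the functions $N^{-1}\log|p_N(z,\cdot)|$. Hence $U\le u(z,\cdot)$ almost everywhere, with equality near infinity. The function $u(z,\cdot)$ is the potential of $\mu_{F(z)}$, so it is harmonic off a segment. On the connected complement of that segment, $U-u(z,\cdot)$ is subharmonic and nonpositive, and it vanishes near infinity. It therefore vanishes identically there. The two potentials agree almost everywhere, so $\nu=\mu_{F(z)}$.
\end{proof}

\subsection{From roots to matrices}
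We need two classical facts. A continuous positive definite matrix function on the unit circle equals $G^*G$ almost everywhere, where $G$ and $G^{-1}$ are bounded and holomorphic in the disc \cite{WM}. Normal matrices satisfy $\Wass(\mu_A,\mu_B)\le\|A-B\|_2$ \cite{HW}.

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Take $p_N$ from Lemma~\ref{lem:roots}. We may assume that its roots are simple for $|z|=1$. To arrange this, add a small constant so that the discriminant is not identically zero, and then dilate $z$ slightly. This can be done while moving the roots over the circle by at most $1/N$.

Let $K(z)$ be the matrix of multiplication by $w$ on $\CC[w]/(p_N(z,\cdot))$ in the monomial basis. It is holomorphic near the closed disc. For $|z|=1$, let $\Lambda$ be the diagonal matrix of the roots and $S$ their Vandermonde matrix, so that $SK=\Lambda S$. The matrix $S^*S$ does not depend on the order of the roots, and it is continuous and positive definite. Write $S^*S=G^*G$ as above, and put $\Phi_N=GKG^{-1}$. This function is bounded and holomorphic in the disc. Almost everywhere on the circle $SG^{-1}$ is unitary, so $\Phi_N(z)$ is normal with distribution $\nu_{N,z}$.

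Integrate over the circle with respect to normalized arc length. By bounded convergence,
\begin{equation}\label{eq:almost}
 \int\|\Phi_N-z^m\Phi_N^*\|_2^2=\iint|w-z^m\bar w|^2\,d\nu_{N,z}(w)\longrightarrow0.
\end{equation}
Let $F^{(N)}$ be the part of $\frac12(\Phi_N+z^m\Phi_N^*)$ with frequencies $0,\dots,m$. It has the form \eqref{eq:recip}. The function $\Phi_N$ has no negative frequencies, and $z^m\Phi_N^*$ has none above $m$. Comparison of Fourier coefficients shows that $\int\|\Phi_N-F^{(N)}\|_2^2$ is at most the left side of \eqref{eq:almost}. Consequently
\[
 \int\Wass\bigl(\mu_{F^{(N)}(z)},\mu_{F(z)}\bigr)^2\longrightarrow0.
\]
The coefficients of $F^{(N)}$ are bounded in $2$-norm, so the integrands are equicontinuous. They therefore tend to zero at every point. The pencils corresponding to $F^{(N)}$ are the required $C_N$.
\end{proof}

\subsection{Four operators on a cubic pencil}
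\begin{lemma}\label{lem:gaudin}
Let $(r_{ij})_{1\le i<j\le4}$ be real numbers such that $\pi_1=r_{12}r_{34}$, $\pi_2=r_{13}r_{24}$ and $\pi_3=r_{14}r_{23}$ are nonzero and distinct. Then
\begin{equation}\label{eq:gaudin}
 r_{ij}=\lambda_i\lambda_j\,\frac{s_i-s_j}{t_i-t_j}
\end{equation}
for some real numbers $s_i$, distinct real numbers $t_i$, and nonzero real numbers $\lambda_i$.
\end{lemma}
\begin{proof}
For four distinct real points put
\[
 [t]=\bigl((t_1-t_2)(t_3-t_4),\ (t_1-t_3)(t_4-t_2),\ (t_1-t_4)(t_2-t_3)\bigr).
\]
The entries sum to zero. Since the cross-ratio takes every value in $\RR\setminus\{0,1\}$, every triple of nonzero reals with sum zero is proportional to some $[t]$. Let $\theta=(\pi_2-\pi_3,\pi_3-\pi_1,\pi_1-\pi_2)$. Choose $[t]$ proportional to $\theta$, and $[s]$ proportional to $(\pi_1\theta_1,\pi_2\theta_2,\pi_3\theta_3)$. The numbers $c_{ij}=r_{ij}(t_i-t_j)/(s_i-s_j)$ then satisfy
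\[
 c_{12}c_{34}=c_{13}c_{24}=c_{14}c_{23}\ne0.
\]
After replacing $s$ by $-s$ if necessary, we have $c_{12}c_{13}/c_{23}=\lambda_1^2$ for a real $\lambda_1\neq0$. With $\lambda_j=c_{1j}/\lambda_1$ for $j\ge2$, these identities give $c_{ij}=\lambda_i\lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Consider the sequences of matrix tuples with $\|A_i\|\le\|a_i\|$ and $\mu_{A_i}\to\mu_{a_i}$. The limit points of $(\tr(A_iA_j))_{i<j}$ along such sequences form a compact convex subset of $\RR^6$. If $(\tau(a_ia_j))_{i<j}$ is not in this set, some functional $(r_{ij})$ separates it strictly. After a perturbation, we may assume that $(r_{ij})$ has the form \eqref{eq:gaudin}.

Apply Theorem~\ref{thm:pencil} to the cubic pencil
\[
 C(t)=\prod_j(t-t_j)\,\sum_i\frac{\lambda_ia_i}{t-t_i}.
\]
By Lagrange interpolation, $C_N$ has the same form, with Hermitian matrices $A_i$ in place of the $a_i$. Evaluation at $t_i$ gives $\Wass(\mu_{A_i},\mu_{a_i})\to0$. Moreover $\tr C_N(t)^2\to\tau(C(t)^2)$ for every real $t$, and hence coefficientwise. The residue of $\tau(C(t)^2)/\prod_j(t-t_j)^2$ at $t_i$ is
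\[
 2\sum_{j\ne i}\frac{\lambda_i\lambda_j\,\tau(a_ia_j)}{t_i-t_j},
\]
and the same formula holds for $C_N$. Multiplying by $s_i$ and summing, we obtain
\[
 \sum_{i<j}r_{ij}\tr(A_iA_j)\longrightarrow\sum_{i<j}r_{ij}\,\tau(a_ia_j).
\]
Truncating the eigenvalues of $A_i$ to $[-\|a_i\|,\|a_i\|]$ changes $A_i$ by $o(1)$ in $2$-norm. This contradicts the strict separation.
\end{proof}

\section{A chain determined by its relations}\label{sec:chain}
A \emph{walk} is a sequence of integers $j_0,\dots,j_m$ with $j_0=j_m=0$, with $j_k\ge1$ for $0<k<m$, and with $|j_k-j_{k-1}|=1$. Its length $m$ is even. Put
\[
 N=2m,\qquad\epsilon_k=(-1)^{k-1}(j_k-j_{k-1}),\qquad h_k=\epsilon_1+\dots+\epsilon_k,\qquad H=h_m.
\]
Thus $\epsilon_k=1$ exactly when step $k$ joins $2i$ and $2i+1$ for some $i$. In particular $\epsilon_1=\epsilon_m=1$. The walk is \emph{sparse} if any two indices with $\epsilon_k=-1$ differ by at least four.

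Fix a sparse walk and a transcendental number $\beta=1-\delta$, where $\delta>0$ is small in terms of the walk. Set
\[
 x=-1/\beta,\qquad e(x)=\sum_{k=1}^mx^{\min(h_{k-1},h_k)},\qquad
 \eta=-\frac{(1+x)\,e(x)}{2(1+x^H)}\ne0.
\]
Let $0\le\sigma\le1/8$ and $g(w)=\eta+\sigma(w^2-\eta^2)$. A \emph{chain triple} $(L,V,T)$ in a tracial algebra consists of a self-adjoint $L$ with $\|L\|\le2$ and symmetries $V,T$ such that, with $W=L_++\beta L_--\frac12$,
\begin{equation}\label{eq:chain}
 VL+LV=2\sigma L^2,\qquad TW+WT=2g(W),\qquad\tau(T)=2/N.
\end{equation}

\begin{proposition}\label{prop:chain}
There is a chain triple in $M_N(\CC)$, called the \emph{model}, with the following property. If $M$ contains a chain triple, then $M\cong M_N(\CC)\otimes M'$ for a corner $M'$ of $M$, and the triple corresponds to the model tensored with $1$.
\end{proposition}

\subsection{Closed orbits}
A sequence of signs $\epsilon'_1,\dots,\epsilon'_{m'}$, with $m'\ge1$, defines an \emph{orbit} $y_0,\dots,y_{2m'-1}$ by
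\[
 y_0=\tfrac12+\eta,\qquad y_{2k-1}=\beta^{\epsilon'_k}y_{2k-2},\qquad y_{2k}=1-y_{2k-1}.
\]
The sequence is \emph{closed} if $y_{2m'-1}=\frac12\pm\eta$.

\begin{lemma}\label{lem:orbit}
The only closed sequences are $(\epsilon_1,\dots,\epsilon_m)$ and its reversal $(-\epsilon_m,\dots,-\epsilon_1)$. The orbit of the first has $y_{N-1}=y_0$, and $y_1,\dots,y_{N-2}$ are distinct. As $\delta\to0$, this orbit satisfies
\begin{equation}\label{eq:asym}
 \eta=O(\delta^2),\qquad y_{2k-1}-\tfrac12=(-1)^kj_k\,\delta/2+O(\delta^2).
\end{equation}
\end{lemma}
\begin{proof}
Define $h'_k$, $H'$ and $e'$ from the signs $\epsilon'_k$ as above. Since $\beta^{\epsilon'_k}=-x^{-\epsilon'_k}$, induction gives
\begin{equation}\label{eq:orbit}
 x^{h'_k}\bigl(\tfrac12-y_{2k-1}\bigr)=\eta+\frac{1+x}2\sum_{i\le k}x^{\min(h'_{i-1},h'_i)}.
\end{equation}
Hence $y_{2m'-1}=\frac12\pm\eta$ if and only if
\begin{equation}\label{eq:closing}
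 (1\pm x^{H'})\,e(x)=(1+x^H)\,e'(x).
\end{equation}
This holds with the plus sign for $\epsilon'=\epsilon$.

Conversely, suppose that \eqref{eq:closing} holds. It is an identity of Laurent polynomials, because $x$ is transcendental. Setting $x=1$ shows that the sign is plus. Traversing the orbit backwards if necessary, we may assume that $H'\ge0$. By sparsity, $e$ has support $\{0,\dots,H-1\}$ and coefficients $1$ and $3$, with no two coefficients $3$ adjacent. There is no cancellation in \eqref{eq:closing}, so the least and greatest exponents of $e'$ are $0$ and $H'-1$. If $H'>H$, then $x^H$ occurs only on the right of \eqref{eq:closing}. If $H'<H$, then $x^{H'}$ occurs only on the left. Thus $H'=H$ and $e'=e$.

The sequences $h'$ and $h$ therefore cross each integer edge equally often. An edge crossed once is crossed upwards. An edge crossed three times has no neighbour of the same kind, so its crossings are consecutive. Hence $h'=h$.

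Now take $\epsilon'=\epsilon$. We have $(-1)^{\min(h_{i-1},h_i)}=j_i-j_{i-1}$, so the sum in \eqref{eq:orbit} equals $j_k$ at $x=-1$. In particular $e(-1)=0$. Since $H$ is even and $1+x=-\delta/\beta$, this proves \eqref{eq:asym}.

Finally, regard the $y_i$ as rational functions of $x$. At $x=1$ we have $y_{2k}-\frac12=k-m/2$ and $y_{2l-1}-\frac12=m/2-l$. The only possible coincidences are therefore $y_{2k}=y_{2l-1}$ with $k+l=m$. For $0<k<m$, the numbers $k$ and $l$ have the same parity, and \eqref{eq:asym} puts $y_{2k}$ and $y_{2l-1}$ on opposite sides of $\frac12$.
\end{proof}

\subsection{The model and its uniqueness}
From now on $y_0,\dots,y_{N-1}$ is the orbit of $\epsilon$. Put $\phi(\xi)=\xi_++\beta\xi_--\frac12$ and
\[
 \xi_{2k-2}=-\xi_{2k-1}=\epsilon_k\max(y_{2k-2},y_{2k-1}).
\]
Then $\phi(\xi_i)=y_i-\frac12$. By \eqref{eq:asym}, $|\phi(\xi_i)|>|\eta|$ for $0<i<N-1$. The $\xi_i$ are distinct, by Lemma~\ref{lem:orbit} and because $\xi_0>0>\xi_{N-1}$.

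Index the basis of $\CC^N$ by the \emph{sites} $0,\dots,N-1$. Let $V_0$ exchange the sites $2k-2$ and $2k-1$ for $1\le k\le m$. Let $T_0$ exchange $2k-1$ and $2k$ for $1\le k<m$, and fix the two end sites. With $G=g(W)W^{-1}$, the model is
\begin{equation}\label{eq:model}
 L=\diag(\xi_i),\qquad V=\sigma L+(1-\sigma^2L^2)^{1/2}V_0,\qquad T=G+(1-G^2)^{1/2}T_0.
\end{equation}
To see that this is defined, note that $|g(w)-\eta|\le\frac12\bigl||w|-|\eta|\bigr|$ for $|w|\le2$. Therefore
\begin{equation}\label{eq:g}
 |w|-|g(w)|\quad\text{has the same sign as}\quad|w|-|\eta|\qquad(|w|\le2).
\end{equation}
The matrix $V_0$ anticommutes with $L$. The matrix $T_0$ anticommutes with $W$ away from the end sites, and $G=1$ at these sites. The relations \eqref{eq:chain} follow.

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Let $(L,V,T)$ be any chain triple. The operator $V-\sigma L$ anticommutes with $L$ and has the invertible square $1-\sigma^2L^2$. Its polar part $\tilde V$ is a symmetry that anticommutes with $L$. Hence $\mu=\mu_L$ is symmetric.

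The second relation shows that $T$ commutes with $W^2$, and then that $|WT-g(W)|^2=W^2-g(W)^2$. By \eqref{eq:g}, $|W|\ge|\eta|$. So $G=g(W)W^{-1}$ is defined, and $T-G$ anticommutes with $W$ and has square $1-G^2$. On the spectral subspace $|W|>|\eta|$, its polar part $\tilde T$ is a symmetry that anticommutes with $W$. On the subspace $|W|=|\eta|$ we have $T=W/\eta$. Thus $\mu_W$ is symmetric away from $\pm\eta$, and
\begin{equation}\label{eq:flux}
 \mu_W\{\eta\}-\mu_W\{-\eta\}=\tau(T)=1/m.
\end{equation}

Consider the following Markov chain on the atoms of $\mu$. At $\xi$ it stops if $\phi(-\xi)=\pm\eta$. Otherwise it moves to an atom $\xi'$ with $\phi(\xi')=-\phi(-\xi)$, chosen with probability proportional to $\mu\{\xi'\}$. By the symmetry of $\mu$ and of $\mu_W$, one step carries the atomic part of $\mu$ to its restriction to $\{\phi\ne\pm\eta\}$. Start the chain from the restriction of $\mu$ to $\{\phi=\eta\}$. By iteration, its total occupation measure is at most $\mu$. In particular it stops almost surely.

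Along a stopped trajectory, the numbers $\frac12+\phi(\xi)$ and $\frac12+\phi(-\xi)$ form a closed orbit. Its signs are those of the successive atoms, with either choice at $\xi=0$. By Lemma~\ref{lem:orbit}, the trajectory is $(\xi_0,\xi_2,\dots,\xi_{N-2})$ or $(\xi_{N-1},\xi_{N-3},\dots,\xi_1)$. Each has $m$ terms, so by \eqref{eq:flux} the occupation measure has mass at least $1$. It therefore equals $\mu$. Since $\mu$ is symmetric, it is uniform on $\xi_0,\dots,\xi_{N-1}$.

Let $p_i$ be the spectral projection of $L$ at $\xi_i$. For $0<i<N-1$, it is also the spectral projection of $W$ at $\phi(\xi_i)$. Hence $\tilde V$ exchanges $p_{2k-2}$ and $p_{2k-1}$, while $\tilde T$ exchanges $p_{2k-1}$ and $p_{2k}$. These partial isometries between consecutive $p_i$ generate a system of $N\times N$ matrix units. In these units the triple is \eqref{eq:model}.
\end{proof}

\section{Transferring a tracial gap to the chain}\label{sec:transfer}
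Let $P,P'\in M_N(\CC)$ be projections, and let $A\in M_N(\CC)$ be Hermitian. A \emph{test pair} over $M$ is a pair of projections $Q\le P\otimes1$ and $R\le P'\otimes1$ in $M_N(M)$. Its \emph{data} are the four numbers
\[
 \tau(Q),\qquad\tau(QP'),\qquad\tau(QR),\qquad\tau(RA).
\]
Call $(P,P',A)$ \emph{separating} if the data of some test pair are not the data of any test pair over an embeddable algebra.

\begin{proposition}\label{prop:transfer}
There are a sparse walk and a real number $\theta$ such that, for all sufficiently small $\delta>0$ and $\sigma\ge0$ with $1-\delta$ transcendental, the model gives a separating triple
\[
 P=\tfrac12(1+V),\qquad P'=\tfrac12(1+T),\qquad A=4\delta^{-2}W^2-\theta.
\]
\end{proposition}

Give the site $i$ the \emph{label} $j(i)=j_{\lceil i/2\rceil}$. By \eqref{eq:asym} and \eqref{eq:model}, as $(\delta,\sigma)\to(0,0)$ this triple converges to
\begin{equation}\label{eq:limit}
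 P_0=\tfrac12(1+V_0),\qquad P_0'=\tfrac12(1+T_0),\qquad A_0=\diag\bigl(j(i)^2-\theta\bigr).
\end{equation}
Non-separating triples form a closed set. Indeed, conjugating $Q$ and $R$ by scalar unitaries close to $1$ moves a test pair for a limit triple to test pairs for the approximating triples. Replace these by embeddable pairs with the same data, and take an ultraproduct. It therefore suffices to make \eqref{eq:limit} separating.

\subsection{Choice of the walk}
Take $r$, $(C_{ab})$ and $F^0$ from Lemma~\ref{lem:povm}, and put
\[
 J=r+4,\quad\theta=(2J+\tfrac32)^2,\quad I_-=\{0,\dots,2J+1\},\quad I_+=\{2J+2,\dots,4J+1\}.
\]
For $1\le i\le2J$, call $\{2i,2i+1\}$ the $i$th \emph{level}.

\begin{lemma}\label{lem:kernel}
There are probability vectors $\nu_1,\dots,\nu_r$, supported on the union of the levels and constant and positive on each level, such that $\nu_a(I_+)=\frac12$ and
\[
 \sum_{s\in I_+,\,t\in I_-}\frac{\nu_a(s)\nu_b(t)}{s^2-t^2}=c_0+c_1C_{ab}
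\]
for all $a,b$, with constants $c_0$ and $c_1>0$.
\end{lemma}
\begin{proof}
For $1\le i,i'\le J$, let $K_{ii'}$ be the average of $1/(s^2-t^2)$ over $s$ in level $J+i$ and $t$ in level $i'$. By multilinearity, $\det K$ is an average of determinants $\det(1/(s_i^2-t_{i'}^2))$ with $t_1<\dots<t_J<s_1<\dots<s_J$. By Cauchy's formula, these are nonzero and have one sign. So $K$ is invertible.

Let $\mathbf1$ be the all-ones vector. The pairing $\alpha^{\mathsf T}K\alpha'$ has rank at least $J-4=r$ between the subspaces
\[
 \{\alpha:\alpha^{\mathsf T}\mathbf1=\alpha^{\mathsf T}K\mathbf1=0\}\quad\text{and}\quad
 \{\alpha':\mathbf1^{\mathsf T}\alpha'=\mathbf1^{\mathsf T}K\alpha'=0\}.
\]
Choose $\alpha_a$ and $\alpha'_b$ in them with $\alpha_a^{\mathsf T}K\alpha'_b=C_{ab}$. For small $\gamma>0$, let $\nu_a$ give the upper $J$ levels the masses $\mathbf1/(2J)+\gamma\alpha_a$, and the lower $J$ levels the masses $\mathbf1/(2J)+\gamma\alpha'_a$. Then the formula holds with $c_1=\gamma^2$.
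\end{proof}

Implied constants below depend only on the objects fixed so far. Let $0<\kappa\le1/4$. For each $a$, choose a loop $\omega_a$ from $2$ to $2$ that climbs through all the levels and comes back. Let it make at least three steps inside a level during each stay there. By adjusting the lengths of the stays, we can make its visit frequencies differ from $\nu_a$ by at most $\kappa^3$ in $\ell^1$ norm.

Our walk starts with $0,1,2$, runs $\ell$ times through each of $\omega_1,\dots,\omega_r$ in turn, and ends with $2,1,0$. It is sparse. Assign the sites $2k-2$ and $2k-1$ to step $k$, and let $p$ bound the number of sites in one loop. Let $S_a$ be the interval of sites belonging to the copies of $\omega_a$. Add the first four sites to $S_1$ and the last four to $S_r$. Assume $\ell\ge2r$, and put $\lambda=2r/\ell$.

\subsection{Averaging and second-order expansion}
For a projection $Q\in M_N(M)$, write $q=\tau(Q)$ and
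\[
 E_s=Q\,1_{\{i:\,j(i)=s\}}\,Q,\qquad F_a=Q\,1_{S_a}\,Q,
\]
where $1_S$ is the diagonal projection onto a set $S$ of sites. The $F_a$ form a measurement in the corner of $Q$.

\begin{lemma}\label{lem:average}
If $Q\le P_0$ and $\tau(Q(1-P_0'))\le\lambda q$, then
\[
 \sum_s\Bigl\|E_s-\sum_a\nu_a(s)F_a\Bigr\|_1\le\bigl(\kappa^3+O(p\sqrt\lambda)\bigr)q.
\]
\end{lemma}
\begin{proof}
Let $e_{ii'}$ be the matrix units, and put $U_i=e_{0i}Q$ and $Q_i=U_i^*U_i=Qe_{ii}Q$. Then
\[
 \sum_i\|U_i-U_{i+1}\|_2^2=2\tau(Q(1-P_0))+2\tau(Q(1-P_0'))\le2\lambda q,
\]
and $\sum_i\|U_i\|_2^2=q$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:variation}
 \sum_i\|Q_i-Q_{i+1}\|_1\le3\sqrt\lambda\,q.
\end{equation}
The set $I$ of sites of one copy of $\omega_a$ contributes $\sum_{i\in I}(1_{j(i)=s}-\nu_a(s))Q_i$ to the $s$th term of the lemma. Replace each $Q_i$ by the mean of the $Q_i$ over $I$. The error, summed over $s$, is at most $2p$ times the part of \eqref{eq:variation} belonging to $I$. After the replacement, the sum over $s$ of the $1$-norms is at most $\kappa^3\sum_{i\in I}\tau(Q_i)$. Each of the eight remaining sites contributes at most $2\tau(Q_i)$. By \eqref{eq:variation}, $\tau(Q_i)\le q/N+3\sqrt\lambda\,q\le4\sqrt\lambda\,q$.
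\end{proof}

\begin{lemma}\label{lem:second}
Every projection $Q\in M_N(M)$ satisfies
\[
 \tau\bigl((A_0+\kappa Q)_+\bigr)-\tau\bigl((A_0)_+\bigr)
 =\kappa\sum_{s\in I_+}\tau(E_s)+\kappa^2\sum_{s\in I_+,\,t\in I_-}\frac{\tau(E_sE_t)}{s^2-t^2}+O(\kappa^3q).
\]
\end{lemma}
\begin{proof}
The eigenvalues $s^2-\theta$ of $A_0$ have modulus at least $1$, and they are positive exactly for $s\in I_+$. Fix a contour that encloses the positive ones and stays at distance at least $1/2$ from all of them. Then
\[
 (A_0+\kappa Q)_+=\frac1{2\pi i}\oint z\,(z-A_0-\kappa Q)^{-1}\,dz.
\]
Expand the resolvent in powers of $\kappa$. Residues give the terms of order one and two. The remaining terms have total $1$-norm $O(\kappa^3\|Q\|_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
For a projection $Q\le P_0$, put
\[
 \Theta(Q)=\max_{R\le P_0'}\bigl(\tau(RA_0)+\kappa\,\tau(QR)\bigr)-\tau\bigl(P_0'(A_0)_+\bigr).
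\]
The maximum over projections $R$ is attained at a spectral projection of $P_0'(A_0+\kappa Q)P_0'$. Since $A_0$ commutes with $P_0'$,
\[
 \Theta(Q)=\tau\bigl((A_0+\kappa P_0'QP_0')_+\bigr)-\tau\bigl((A_0)_+\bigr).
\]
Suppose that $q>0$ and $\tau(Q(1-P_0'))\le\lambda q$. Then $\|Q-P_0'QP_0'\|_1\le2\sqrt\lambda\,q$. The function $X\mapsto\tau(X_+)$ is $1$-Lipschitz in the $1$-norm. So Lemmas~\ref{lem:kernel}--\ref{lem:second} give
\begin{equation}\label{eq:theta}
 \frac{\Theta(Q)}q=\frac\kappa2+c_0\kappa^2+c_1\kappa^2\sum_{a,b}C_{ab}\frac{\tau(F_aF_b)}q+O(\kappa^3+p\sqrt\lambda).
\end{equation}

Let $U$ be the column over $M_0$ whose entries on $S_a$ all equal $|S_a|^{-1/2}(F_a^0)^{1/2}$. Then $U^*U=1$, so $Q^0=UU^*$ is a projection of trace $q=1/N$, and $Q^0\le P_0$. The entries of $U$ change only at the $r-1$ junctions between the intervals $S_a$. Since $|S_a|\ge\ell$, it follows that $\tau(Q^0(1-P_0'))\le\lambda q$. The measurement of $Q^0$ is $(UF^0_aU^*)$, which has the same normalized Gram matrix as $F^0$. Let $R^0$ attain the maximum in $\Theta(Q^0)$.

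Suppose that a test pair $(Q,R)$ over an embeddable algebra has the data of $(Q^0,R^0)$. Then $\Theta(Q)\ge\Theta(Q^0)$, and \eqref{eq:theta} applies to both projections. The corner of $Q$ is embeddable, so Lemma~\ref{lem:povm} gives
\[
 c_1\kappa^2\le O(\kappa^3+p\sqrt\lambda).
\]
This is false if we first choose $\kappa$ small, which fixes $p$, and then choose $\ell$ large.
\end{proof}

\section{The four separators}\label{sec:sep}
Fix parameters as in Proposition~\ref{prop:transfer}, and a test pair $(Q,R)$ whose data are not embeddable. We call the resulting tuple $(L,V,T,Q,R)$ the \emph{witness}. Write $P=\frac12(1+V)$, $P'=\frac12(1+T)$ and $D=W+\frac12$. We may assume that $\beta\ge\frac12$ and $\frac14\le D\le1$. Propositions~\ref{prop:chain} and~\ref{prop:transfer} give the following statement.
\begin{quote}
$(\ast)$ No embeddable algebra contains a chain triple and projections $Q\le P$, $R\le P'$ for which $\tau(Q)$, $\tau(QP')$, $\tau(QR)$, $\tau(R)$ and $\tau(RW^2)$ take their values at the witness.
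\end{quote}
For each type in Theorem~\ref{thm:main}(b), we assume that no separator with integer coefficients exists, and contradict $(\ast)$ by Lemma~\ref{lem:copy}.

\subsection{Seven variables and degree two}
Take $\sigma>0$, and put $\rho=1/\sigma$. Define $P_2$ and $P_4$ by
\begin{equation}\label{eq:linear}
 L=\rho(P+P_2-1),\qquad W=\rho P'+(\rho-2\eta)P_4-(\rho-\eta).
\end{equation}
Given that $V$ and $T$ are symmetries, the first two relations in \eqref{eq:chain} are equivalent to
\[
 (2\sigma L-V)^2=1,\qquad(2W-\rho T)^2=(\rho-2\eta)^2.
\]
These say that $P_2$ and $P_4$ are projections. The seven variables are $P,P_2,P',P_4,Q,R$, with spectra in $[0,1]$, and $Z=L_+$, with spectrum in $[0,2]$.

Take a copy of degree two, and define $L$ and $W$ in it by \eqref{eq:linear}. Its first six variables $X$ satisfy $\tau(X-X^2)=0$, so they are projections. Likewise $\tau(Q(1-P))=\tau(R(1-P'))=0$ gives $Q\le P$ and $R\le P'$.

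The operator $V-\sigma L$ anticommutes with $L$ and has square $1-\sigma^2L^2$. Hence $\mu_L$, which is supported in $[-\rho,\rho]$, is symmetric on the open interval. The moment $\tau(L)=0$ makes it symmetric at the endpoints too. Thus $\tau(L_+^2)=\frac12\tau(L^2)$, and
\[
 \|Z-L_+\|_2^2+2\tau(ZL_-)=\tau(Z^2)-2\tau(ZL)+\tfrac12\tau(L^2).
\]
The right side is a quadratic moment that vanishes at the witness. Both terms on the left are nonnegative. So $Z=L_+$, and $\|L\|\le2$ by symmetry.

The linear relation $W=(1+\beta)Z-\beta L-\frac12$ holds at the witness, and hence in the copy. It says that $W=L_++\beta L_--\frac12$. Since $\tau(T)$ is also preserved, the copy contains a chain triple. Finally, $RT=TR=R$ and \eqref{eq:chain} give
\[
 \tau(RW)=\eta\,\tau(R)+\sigma\bigl(\tau(RW^2)-\eta^2\tau(R)\bigr).
\]
Therefore $\tau(RW^2)$ is determined by the quadratic moments, as are the other four numbers in $(\ast)$. This is a contradiction, so type $(7,2)$ occurs.

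\subsection{Degrees four and six}
From now on $\sigma=0$. The witness satisfies
\begin{gather}
 TW+WT=2\eta,\label{eq:line}\\
 VL+LV=0,\qquad(D-L)(D+\beta L)=0,\label{eq:tent}\\
 (1+\beta^2)DVD-\beta(D^2V+VD^2)=0.\label{eq:conic}
\end{gather}

\begin{lemma}\label{lem:conic}
Let $0\le D\le1$, and let $V$ be a symmetry. If \eqref{eq:tent} holds for a self-adjoint $L$, then $D=L_++\beta L_-$. If \eqref{eq:conic} holds, then \eqref{eq:tent} holds with $L=(D-VDV)/(1-\beta)$. In either case $\|L\|\le2$, and $\tau(V)=0$ if $D$ is injective.
\end{lemma}
\begin{proof}
Subtracting from the second relation in \eqref{eq:tent} its adjoint gives $DL=LD$. On the joint spectrum, $D$ equals $L$ or $-\beta L$, and $D\ge0$ selects the asserted value.

Now assume \eqref{eq:conic}, and put $D'=VDV$. Then $(1+\beta^2)DD'=\beta(D^2+D'^2)$. Hence $D$ and $D'$ commute, and $(D'-\beta D)(D-\beta D')=0$. This is the second relation in \eqref{eq:tent} for the stated $L$, and the first is clear.

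The norm bound follows from $\beta\ge\frac12$. If $D$ is injective, then $V$ anticommutes with the symmetry $\operatorname{sign}L$, so its trace is zero.
\end{proof}

For type $(4,4)$, use the variables
\[
 X_1=P-\varepsilon Q,\qquad X_2=P'-\varepsilon R,\qquad D,\qquad L,
\]
where $\varepsilon>0$ is small. The first three have spectra in $[0,1]$, and the last in $[-2,2]$. In a copy of degree four, the nonnegative quartic $X_i(1-X_i)(X_i-1+\varepsilon)^2$ has trace zero. So $X_1$ and $X_2$ again have the displayed form, with projections $Q\le P$ and $R\le P'$. We have
\[
 P=X_1+O(\varepsilon),\qquad Q=\frac{X_1(1-X_1)}{\varepsilon(1-\varepsilon)},
\]
and similarly for $P'$ and $R$.

Take an ultraproduct of these copies as $\varepsilon\to0$. Give $Q$ and $R$ weight two, and $P,P',D,L$ weight one. In the ultraproduct, every real polynomial of weight at most four has the same real part of the trace as at the witness. This covers the squared $2$-norms of the relations \eqref{eq:line} and \eqref{eq:tent}, the trace of $T$, and the five numbers in $(\ast)$. By Lemma~\ref{lem:conic}, we have contradicted $(\ast)$.

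For type $(3,6)$, omit the variable $L$, and use \eqref{eq:conic} in place of \eqref{eq:tent}. Its squared norm has weight six, and the same argument applies.

\subsection{Two variables and degree eight}
Let $\mathcal N$ be the algebra of the witness, and put
\[
 G_1=\tfrac18Q,\quad G_2=\tfrac18(P-Q),\quad G_3=\tfrac18R,\quad G_4=\tfrac18(P'-R),\quad G_0=D-\tfrac18(P+P')\ge0.
\]
Work in the corner of $M_5(\mathcal N)$ defined by $\diag(1,Q,P-Q,R,P'-R)$. Let $e_0,\dots,e_4$ be the five diagonal summands of its unit. Let $B$ be the column $(G_i^{1/2})_{i=0}^4$, and put
\[
 Y=BB^*,\qquad p=e_1+e_2,\qquad p'=e_3+e_4.
\]
Then $0\le Y\le1$ and
\begin{equation}\label{eq:compress}
 pYp=\tfrac18p,\qquad p'Yp'=\tfrac18p'.
\end{equation}
Write $B=vD^{1/2}$ with $v$ an isometry. Then $Y=vDv^*$ and $Y^{1/2}e_iY^{1/2}=vG_iv^*$. So, in the corner given by the support $E$ of $Y$, we recover the witness from the formulas
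\begin{equation}\label{eq:decode}
\begin{gathered}
 D=Y,\qquad P=8Y^{1/2}pY^{1/2},\qquad P'=8Y^{1/2}p'Y^{1/2},\\
 Q=8Y^{1/2}e_1Y^{1/2},\qquad R=8Y^{1/2}e_3Y^{1/2}.
\end{gathered}
\end{equation}

Our two variables, both with spectra in $[0,1]$, are $Y$ and
\[
 X=\varepsilon e_4+(\varepsilon+\varepsilon^2)e_3+(1-\varepsilon^3)e_1+e_2.
\]
Multiply $X(1-X)$ by the squares of the three linear factors that vanish at the interior eigenvalues. The result is a nonnegative polynomial of degree eight with trace zero. Hence, in a copy of degree eight, $X$ has the same form for some orthogonal projections $e_0,\dots,e_4$ with sum $1$. Each $e_i$ is a fixed quartic polynomial in $X$. Moreover, up to errors $O(\varepsilon)$ in norm,
\[
 p\approx X,\qquad p'\approx\varepsilon^{-1}X(1-X),\qquad e_1+e_3\approx\varepsilon^{-3}X(1-X)(X-\varepsilon).
\]
Assign weights as follows:
\[
\begin{array}{c|ccccc}
 \text{letter}&Y&p&p'&e_1+e_3&e_i\\\hline
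 \text{weight}&1&1&2&3&4
\end{array}
\]
Take an ultraproduct of the copies as $\varepsilon\to0$. It is embeddable, and in it the real part of the trace of every word of weight at most eight is \emph{preserved}, that is, equal to its value in the construction above. For the rest of the proof, $\tau$ is the trace of this ultraproduct.

By cyclicity, the squared norms of the relations \eqref{eq:compress} have weights four and six. So these relations hold, and $\sqrt8\,Y^{1/2}p$ and $\sqrt8\,Y^{1/2}p'$ are partial isometries with initial projections $p$ and $p'$. Thus \eqref{eq:decode} defines projections $Q\le P$ and $R\le P'$ under the support $E$ of $Y$. Put $V=2P-E$, $T=2P'-E$ and $W=D-E/2$. For projections $e,e'$ and integers $s,t\ge0$,
\[
 \tau\bigl(Y^{1/2}eY^{1/2}\,D^s\,Y^{1/2}e'Y^{1/2}\,D^t\bigr)=\tau(eY^{s+1}e'Y^{t+1}).
\]
Consequently the following traces are preserved:
\begin{gather*}
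 \tau(PD^sPD^t)\quad(s+t\le4),\qquad\tau(P'D^sP'D^t)\quad(s+t\le2),\qquad\tau(D^s)\quad(1\le s\le4),\\
 \tau(RD^s)\quad(s\le2),\qquad\tau(Q),\qquad\tau(QP'),\qquad\tau\bigl((Q+R)^2\bigr).
\end{gather*}

The squared norm of \eqref{eq:conic} is a linear combination of $\tau(PD^sPD^t)$ with $s+t=4$ and of $\tau(D^4)$. So \eqref{eq:conic} holds. Since $D$ is injective in the corner of $E$, Lemma~\ref{lem:conic} gives $\tau(E)=2\tau(P)$. Thus $\tau(E)$ is preserved as well. The squared norm of \eqref{eq:line} in this corner is a linear combination of $\tau(E)$ and the traces above, so \eqref{eq:line} holds too. The same list determines the normalized trace of $T$ and the five numbers in $(\ast)$. By Lemma~\ref{lem:conic}, the corner of $E$ contradicts $(\ast)$. Hence type $(2,8)$ occurs, and the proof of Theorem~\ref{thm:main} is complete.

\section{Consequences and remaining questions}\label{sec:outlook}
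The rigidity theorems also apply in higher degree. By Theorem~\ref{thm:four}, no polynomial
\[
 \sum_{i=1}^4p_i(X_i)+\sum_{i<j}r_{ij}(X_iX_j+X_jX_i)
\]
with real $p_i$ and $r_{ij}$ is a separator. Theorem~\ref{thm:pencil} with $m=1$, followed by truncation of the two coefficients, shows that no real linear combination of powers $(sX+tY)^k$, $s,t\in\RR$, is a separator.

The pencil argument stops at four variables for a dimensional reason. M\"obius transformations of the $s_i$ and of the $t_i$ can be absorbed into the $\lambda_i$, so the forms \eqref{eq:gaudin} in $n$ variables depend on at most $3n-6$ parameters. For $n=5$ this gives nine parameters for ten mixed coefficients.

The following questions remain open.
\begin{enumerate}
\item[(i)] Is $n_2$ equal to $5$, $6$ or $7$?
\item[(ii)] What is $d_2$? Even the types $(2,4)$ and $(3,3)$ are undecided.
\item[(iii)] Do seven projections suffice? Our variable $Z$ is not a projection, so the bound eight of \cite{GYZ} for synchronous binary correlations is not improved here.
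\item[(iv)] Can separators of the types in Theorem~\ref{thm:main}(b) be written down explicitly?
\end{enumerate}

\end{document}
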